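\documentclass[12pt]{report}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\mathchardef\mhyphen="2D
\newcommand{\CMM}{\mathit{CMM}}
\newcommand{\SCMM}[1]{\Sigma_{#1}\mhyphen\mathit{CMM}}
\newcommand{\SCPFA}[1]{\Sigma_{#1}\mhyphen\mathit{CPFA}}
\newcommand{\SCFA}[1]{\Sigma_{#1}\mhyphen\mathit{CFA}}
\newcommand{\rng}{\mathit{rng}}
\newcommand{\Coll}{\mathit{Coll}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{\textsc{Correct Martin's Maximum from\\ Less Than an Extendible Cardinal}}
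\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that all levels of Goodman's $\Sigma_n$-correct Martin's Maximum together are strictly weaker in consistency strength than one extendible cardinal. The previous consistency proof needs an extendible cardinal already at $n=3$, and Vop\v{e}nka's Principle for all $n$ at once. I prove that if there is a proper class of supercompact cardinals, $n\geq 3$, and $\kappa$ is merely strong for $C^{(n-1)}$, then a semiproper poset of size $\kappa$ forces $\Sigma_n$-correct Martin's Maximum. A Woodin limit of supercompact cardinals therefore suffices for the whole scheme. The target model of a strongness embedding lacks the restrictions of the embedding which the usual argument requires. I force substitutes for them with a stationary tower that adds no sets of small rank.

I also show that the scheme does not imply the Bedrock Axiom, and that the $\Sigma_2$-correct Proper Forcing Axiom refutes Martin's Maximum. The latter answers two questions of Goodman.
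\end{abstract}

\tableofcontents

\chapter*{Introduction}

This paper concerns the large cardinal strength of $\Sigma_n$-correct Martin's Maximum, $\SCMM{n}$, which is Goodman's correct forcing axiom \cite{goodman} for stationary set preserving forcing. Write $\CMM$ for the scheme consisting of $\SCMM{n}$ for all $n$. It unifies Martin's Maximum and its ``plus versions'' with the maximality principle for the same class of posets. I prove that $\CMM$:
\begin{itemize}
\item is consistent relative to a Woodin limit of supercompact cardinals
\item is strictly weaker in consistency strength than a single extendible cardinal
\item does not imply that the universe has a minimal ground
\end{itemize}

Goodman forces a $\Sigma_n$-correct axiom from a cardinal which is supercompact for $C^{(n-1)}$ (\cite{goodman}, Theorem 3.1.6). At $n=2$ this is an ordinary supercompact cardinal. At $n=3$ it is an extendible cardinal, and having one for each $n$ is the Vop\v{e}nka scheme (\cite{goodman}, Propositions 2.2.9 and 2.2.10, building on Bagaria \cite{bagaria}). These hypotheses look unavoidable, since the axioms assert a form of Vop\v{e}nka's Principle at $\omega_2$ (\cite{goodman}, Section 8.3). Work on neighboring axioms points the same way. Fuchino \cite{fuchino} obtains Laver-generic axioms of a similar character from extendible cardinals and their strengthenings. Fuchino and Usuba \cite{FU} show that a tightly generic hyperhuge cardinal is truly hyperhuge in a minimal ground. On the other hand, the two main consequences of $\CMM$ are much cheaper when taken separately. Martin's Maximum can be forced from a supercompact cardinal \cite{FMS}, and Ikegami and Trang \cite{IT} obtain the maximality principle from a proper class of strongly compact cardinals and a reflecting cardinal. The main theorem here places $\CMM$ near these two, below the first level of Goodman's hierarchy that exceeds supercompactness.

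Chapter 1 states the axioms and the known results which I use. Chapter 2 contains the new ingredient. In Goodman's proof one embedding $j:V\to M$ has two jobs: $M$ must agree with $V$ on a given $\Sigma_n$ statement, and $M$ must contain $j\upharpoonright H_\gamma$. It is the combination of the two that amounts to extendibility and its strengthenings. Section \ref{sec:strong} supplies embeddings which do only the first job. Section \ref{sec:add} shows that $M$ can then force a replacement for $j\upharpoonright H_\gamma$, without adding any set below a prescribed rank. The reason is that a supercompact cardinal below the critical point gives $M$ stationarily many small copies of the missing embedding, and the stationary tower turns these into one of full size.

Chapter 3 proves the main result, Theorem \ref{thm:main}, by inserting these posets into a semiproper iteration. Chapter 4 turns to separations. Goodman suggested that the $\Sigma_3$-correct or $\Sigma_4$-correct axioms might imply the Bedrock Axiom (\cite{goodman}, Section 6.2). Section \ref{sec:bedrock} shows that for Martin's Maximum no level does. Section \ref{sec:pfa} answers Questions 5 and 6 of \cite{goodman} and lists some open problems. I do not determine the exact strength of $\CMM$; the calibration in this paper is an upper bound.

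\chapter{Preliminaries}

\section{Correct Forcing Axioms}

For an extensional set $Y$, $\pi_Y$ denotes its transitive collapse map. $C^{(n)}$ is the class of $\theta$ with $V_\theta\prec_{\Sigma_n}V$. We use the following standard facts about complexity (see \cite{goodman}, Section 2.1 and Appendix A):
\begin{itemize}
\item If $\theta\in C^{(n-1)}$, then every $\Sigma_n$ statement true in $V_\theta$ is true in $V$. A true $\Sigma_n$ statement holds in $V_\theta$ for all sufficiently large $\theta\in C^{(n-1)}$.
\item For $n\geq 1$, forcing a $\Sigma_n$ formula is a $\Sigma_n$ relation.
\item Semiproperness is $\Sigma_2$ and supercompactness is $\Pi_2$.
\end{itemize}

A formula $\phi$ is \emph{provably $\Gamma$-persistent} if $ZFC$ proves that each true instance of $\phi$ remains true after forcing with any poset in the class $\Gamma$.

\begin{definition}
\label{def:cfa}
(Goodman \cite{goodman}, Definition 3.1.2) $\SCFA{n}_{<\omega_2}(\Gamma)$ makes the following assertion for each provably $\Gamma$-persistent $\Sigma_n$ formula $\phi$. Suppose $\gamma>\omega_2$ is regular, $\QQ\in\Gamma$ forces $\phi(\dot a,\check b)$, the sets $\QQ,\dot a,b$ lie in $H_\gamma$, and $X\subseteq H_\gamma$ has size at most $\omega_1$. Then there are a transitive $N$ of size less than $\omega_2$, an elementary $\sigma:N\to H_\gamma$, and a filter $F$ such that:
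\begin{enumerate}
\item $X\cup\{\QQ,\dot a,b\}\subseteq\rng(\sigma)$, and $\rng(\sigma)\cap\omega_2$ is transitive
\item $F\subseteq\sigma^{-1}(\QQ)$ is $N$-generic
\item $\phi(\sigma^{-1}(\dot a)^F,\sigma^{-1}(b))$ holds
\end{enumerate}
The axiom is called $\SCMM{n}$ when $\Gamma$ is the class of stationary set preserving posets, and $\SCPFA{n}$ when $\Gamma$ is the class of proper posets.
\end{definition}

I treat these axioms as schemes, with one instance for each $\phi$. They grow stronger with $n$, and each implies the classical forcing axiom for $\Gamma$.

We will lift embeddings in the usual way (\cite{goodman}, Appendix B). Suppose $e:N\to N'$ is elementary between transitive models of $ZFC^-$, $G\subseteq\PP\in N$ is $N$-generic, $G'\subseteq e(\PP)$ is $N'$-generic, and $e"G\subseteq G'$. Then $\dot x^G\mapsto e(\dot x)^{G'}$ is an elementary embedding $N[G]\to N'[G']$ extending $e$. Also, if $\gamma$ is regular and $\PP\in H_\gamma$, then $H_\gamma[G]=H_\gamma^{V[G]}$.

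\section{Semiproper Forcing}

Countably closed posets are semiproper, and semiproper posets are stationary set preserving. Semiproperness is closed under two-step iterations and lottery sums. Here the \emph{lottery sum} of a set of posets is their disjoint union, so that a generic filter selects one of them and is generic for it.

\begin{theorem}
\label{thm:rcs}
(Shelah \cite{PIF}, Chapter X) Let $\langle\PP_\alpha,\dot\QQ_\alpha\mid\alpha<\kappa\rangle$ be a revised countable support iteration of semiproper posets with limit $\PP_\kappa$, in which every step ends by collapsing the size of the preceding forcing to $\omega_1$. Then $\PP_\kappa$ is semiproper, and each $\PP_{\alpha+1}$ forces that the quotient $\PP_\kappa/\PP_{\alpha+1}$ is semiproper. If $\kappa$ is inaccessible and $\PP_\alpha\in V_\kappa$ for all $\alpha<\kappa$, then $\PP_\kappa$ is the direct limit and has the $\kappa$-cc.
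\end{theorem}

\begin{theorem}
\label{thm:dagger}
Every stationary set preserving poset is semiproper in each of the following situations:
\begin{enumerate}
\item (Foreman, Magidor, and Shelah \cite{FMS}; see also \cite{PIF}, Chapter XIII) in the extension by $\Coll(\omega_1,{<}\lambda)$, where $\lambda$ is supercompact
\item (Shelah \cite{SPFA}) under the semiproper forcing axiom
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:sp}
$\SCFA{n}_{<\omega_2}(\text{semiproper})$ implies $\SCMM{n}$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:dagger}(2) the two axioms apply to the same posets. A formula which provably persists under stationary set preserving forcing provably persists under semiproper forcing.
\end{proof}

\section{Small Embeddings and the Stationary Tower}

\begin{theorem}
\label{thm:magidor}
(Magidor \cite{magidor}) Suppose $\mu$ is supercompact, $\alpha<\mu<\rho$, and $x_1,\dotsc,x_k\in V_\rho$. Then there are $\bar\rho<\mu$ and an elementary $\sigma:V_{\bar\rho}\to V_\rho$ with critical point above $\alpha$ and $x_1,\dotsc,x_k\in\rng(\sigma)$.
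\end{theorem}

A set $S$ of subsets of $Z$ is \emph{stationary on $Z$} if every function $Z^{<\omega}\to Z$ has a closure point in $S$. The conditions of the full stationary tower $\PP_{<\delta}$ are the stationary sets in $V_\delta$.

\begin{theorem}
\label{thm:tower}
(Woodin; see \cite{larson}, Chapter 2) Let $\delta$ be Woodin and $H\subseteq\PP_{<\delta}$ be $V$-generic. Then in $V[H]$ there is an elementary $i:V\to V^*$, with $V^*$ transitive, such that:
\begin{enumerate}
\item $V_\delta^{V^*}=V_\delta^{V[H]}$
\item if $S\in H$ is stationary on $Z$, then $i"Z\in i(S)$
\end{enumerate}
\end{theorem}

\chapter{Strong Embeddings and Their Generic Restrictions}

\section{Strongness for $C^{(n)}$}
\label{sec:strong}

\begin{definition}
Let $A$ be a class of ordinals and $\kappa<\eta$. We say $\kappa$ is $\eta$-strong for $A$ if there is an elementary $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\eta$, $V_\eta\subseteq M$, and $j(A\cap\kappa)\cap\eta=A\cap\eta$. It is strong for $A$ if this holds for all $\eta>\kappa$.
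\end{definition}

For $A=C^{(n)}$ the last requirement says that $(C^{(n)})^M\cap\eta=C^{(n)}\cap\eta$. Bagaria and Wilson \cite{BW} study the hierarchy of such cardinals, whose limit is the scheme ``Ord is Woodin''.

We need two routine observations about witnesses (see \cite{kanamori}, Section 26). First, we may replace $M$ by the collapse of the hull of $\rng(j)\cup V_\eta\cup\{\eta\}$. The new embedding is still a witness, and it is the ultrapower by an extender of hereditary cardinality at most $|V_\eta|$. The image of $\kappa$ does not increase, and it is now less than $|V_\eta|^+$. If $\eta$ has cofinality greater than $\kappa$, the new target is closed under $\kappa$-sequences.

Second, well-foundedness of an extender ultrapower is equivalent to countable completeness of the extender. Hence whether a given extender is a witness, and where it sends $\kappa$, are absolute to every inner model which is closed under $\omega$-sequences and contains the extender, $V_\eta$, and $A\cap\eta$.

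\begin{prop}
\label{prop:woodin}
If $\delta$ is a Woodin limit of supercompact cardinals, then $V_\delta$ satisfies that there is a proper class of supercompact cardinals, and for each $n$ that some cardinal is strong for $C^{(n)}$. Every extendible cardinal is a Woodin limit of supercompact cardinals.
\end{prop}
\begin{proof}
Supercompact cardinals below the inaccessible $\delta$ remain supercompact in $V_\delta$. Woodinness, applied to the set $(C^{(n)})^{V_\delta}$, gives the required strong cardinal, with witnessing extenders in $V_\delta$ (\cite{kanamori}, Theorem 26.14). An extendible cardinal is a limit of supercompact cardinals, and a $1$-extendible cardinal is superstrong and hence Woodin (\cite{kanamori}, Sections 23 and 26).
\end{proof}

The next lemma takes the place of a Laver function. Using the degree to which a large cardinal property fails as a fast-growing function is an idea of Menas \cite{menas}.

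\begin{lemma}
\label{lem:menas}
If $\kappa$ is strong for $C^{(n)}$, there is a function $s:\kappa\to\kappa$ with the following property. For each $\eta>\kappa$ there is an elementary $j:V\to M$ with critical point $\kappa$ such that:
\begin{enumerate}
\item ${}^\kappa M\subseteq M$ and $V_\eta\subseteq M$
\item $(C^{(n)})^M\cap\eta=C^{(n)}\cap\eta$
\item $j(s)(\kappa)>\eta$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s(\alpha)$ be the least $\theta\in(\alpha,\kappa)$ such that $\alpha$ is not $\theta$-strong for $C^{(n)}$, or $0$ if there is none. Given $\eta$, fix a beth fixed point $\theta>\eta$ of cofinality greater than $\kappa$. Among the witnesses that $\kappa$ is $\theta$-strong for $C^{(n)}$, take $j:V\to M$ with $j(\kappa)$ least. By the first observation above we may assume that ${}^\kappa M\subseteq M$, so (1) and (2) hold.

Suppose $M$ thinks that $\kappa$ is $\theta$-strong for $C^{(n)}$. Then $M$ has a witnessing extender which sends $\kappa$ below $(\theta^+)^M<j(\kappa)$. As $V$ and $M$ have the same $V_\theta$ and the same $C^{(n)}\cap\theta$, this extender is a witness in $V$, contrary to the minimality of $j(\kappa)$. On the other hand, if $\kappa<\theta'\leq\eta$, then some extender in $V_\theta\subseteq M$ witnesses in $V$ that $\kappa$ is $\theta'$-strong for $C^{(n)}$, and it does so in $M$ too. Therefore $\eta<j(s)(\kappa)\leq\theta$.
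\end{proof}

\section{Adding Embeddings without Adding Small Sets}
\label{sec:add}

Theorem \ref{thm:tower}(1) is commonly used to carry a local statement from the generic ultrapower to the generic extension; see for example Hamkins \cite{hamkinsMP}. Viale \cite{viale} forces with the tower below sets of hulls obtained from a forcing axiom. We will run the tower inside an inner model, below a set of hulls whose stationarity is established outside that model.

\begin{lemma}
\label{lem:add}
Let $\mu$ be supercompact. Let $M$ be an inner model of $ZFC$ which is closed under sequences of length less than $\mu$ and satisfies that there is a proper class of Woodin cardinals. Suppose $V_\eta\subseteq M$, and $\cA,\cB\in M$ are structures in the same language such that in $V$ there is an elementary embedding $\cA\to\cB$. Then there is a poset $\TT\in M$ such that for every $M$-generic $H\subseteq\TT$:
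\begin{enumerate}
\item $V_\eta^{M[H]}=V_\eta$
\item $M[H]$ contains an elementary embedding $\cA\to\cB$
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $V_\mu\subseteq M$ by closure, and that $V_\eta=V_\eta^M$. Fix a limit ordinal $\chi$ such that $Z:=V_\chi^M$ contains $\eta$, $V_\eta$, $\cA$, and $\cB$. Working in $M$, let $S$ be the set of all $Y\prec Z$ which contain these four objects and satisfy:
\begin{itemize}
\item[(a)] $\pi_Y(V_\eta)=V_{\pi_Y(\eta)}$
\item[(b)] there is an elementary embedding $\pi_Y(\cA)\to\pi_Y(\cB)$
\end{itemize}

We first show that $S$ is stationary on $Z$ in $M$. Let $f:Z^{<\omega}\to Z$ be in $M$. In $V$, let $e:\cA\to\cB$ be elementary and let $\rho>\max(\mu,\chi)$ be a beth fixed point. Theorem \ref{thm:magidor} gives $\bar\rho<\mu$ and an elementary $\sigma:V_{\bar\rho}\to V_\rho$ whose range contains $Z,f,e,\eta,V_\eta,\cA,\cB$. Set
$$Y:=\rng(\sigma)\cap Z=\sigma"(\sigma^{-1}(Z)).$$
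Then $Y\prec Z$ and $Y$ is closed under $f$. It is a subset of $M$ of size less than $\mu$, so $Y\in M$. Since $\sigma^{-1}(Z)$ is transitive, $\pi_Y=\sigma^{-1}\upharpoonright Y$. By elementarity, $\sigma^{-1}(V_\eta)=V_{\sigma^{-1}(\eta)}$, and $\sigma^{-1}(e)$ is an elementary embedding $\sigma^{-1}(\cA)\to\sigma^{-1}(\cB)$. Both of these objects belong to $V_\mu\subseteq M$. Thus (a) and (b) hold in $M$, and $Y\in S$.

Now let $\delta>\chi$ be Woodin in $M$, and let $\TT$ be the stationary tower $\PP_{<\delta}$ of $M$ below the condition $S$. Let $H\subseteq\TT$ be $M$-generic, with generic embedding $i:M\to M^*$. By Theorem \ref{thm:tower}(2), $i"Z\in i(S)$. As $Z$ is transitive, the collapse map of $i"Z$ sends $i(y)$ to $y$ for each $y\in Z$. Hence condition (a) for $i"Z$, read in $M^*$, says that $V_\eta=V_\eta^{M^*}$. Condition (b) says that $M^*$ contains an elementary embedding $\cA\to\cB$. The latter gives (2), because $M^*\subseteq M[H]$. The former gives (1), because $V_\eta^{M^*}=V_\eta^{M[H]}$ by Theorem \ref{thm:tower}(1).
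\end{proof}

The poset just constructed is larger than $\cB$, which makes it too large for our iteration. A second use of Theorem \ref{thm:magidor}, this time inside $M$, repairs that.

\begin{lemma}
\label{lem:small}
In the situation of Lemma \ref{lem:add}, suppose that $\nu$ is supercompact in $M$ and $\eta,\cA\in V_\nu^M$. Then $\TT$ may be chosen in $V_\nu^M$, whatever the size of $\cB$.
\end{lemma}
\begin{proof}
Work in $M$, and let $\TT_0$ be given by Lemma \ref{lem:add}. Fix a beth fixed point $\rho>\nu$ with $\TT_0,\cB\in V_\rho$. Take $\bar\rho<\nu$ and an elementary $\sigma:V_{\bar\rho}\to V_\rho$ with $\TT_0,\cB\in\rng(\sigma)$ and critical point above both $\eta$ and the rank of $\cA$. Then $\bar\rho$ is also a beth fixed point, and $\sigma$ fixes $\eta$, $\cA$, and each symbol of the language. Set $\TT:=\sigma^{-1}(\TT_0)$ and $\bar\cB:=\sigma^{-1}(\cB)$.

The assertion that a poset forces (1) and (2) involves only names for subsets of $V_\xi$ with $\xi<\eta$, and names for subsets of the product of the two structures. It is therefore absolute to $V_\rho$ and $V_{\bar\rho}$ for parameters in those sets. By elementarity, $\TT$ forces (1) and adds an elementary embedding $\cA\to\bar\cB$. A restriction of $\sigma$ is an elementary embedding $\bar\cB\to\cB$ which lies in $M$, and composing the two yields (2).
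\end{proof}

When $\cA=V_\eta$ and $\cB=j(V_\eta)$ for a strongness embedding $j:V\to M$, the new embedding resembles an extendibility embedding. It is not one, since its target is a rank initial segment of $M$ rather than of $M[H]$. This does no harm below, because we will lift the embedding through an iteration which adds $H$.

\chapter{The Consistency of Correct Martin's Maximum}

\section{The Iteration}

The use of lottery sums in the following iteration comes from Hamkins \cite{lottery} and Apter \cite{apter}. The final reflection argument follows Goodman's adaptation of Baumgartner's consistency proof for $PFA$.

\begin{theorem}
\label{thm:main}
Suppose there is a proper class of supercompact cardinals, $n\geq 3$, and $\kappa$ is strong for $C^{(n-1)}$. Then there is a $\kappa$-cc semiproper poset of size $\kappa$ which forces $\kappa=\omega_2$ and $\SCFA{n}_{<\omega_2}(\text{semiproper})$. In particular, it forces $\SCMM{n}$.
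\end{theorem}
\begin{proof}
We first check that $\kappa$ is a limit of supercompact cardinals. Let $\lambda>\kappa$ be supercompact, let $\theta>\lambda$ be in $C^{(n-1)}$, and let $j:V\to M$ witness that $\kappa$ is $(\theta+1)$-strong for $C^{(n-1)}$. Then $\lambda$ is supercompact in $V_\theta=V_\theta^M$. Since $\theta\in(C^{(n-1)})^M$ and $n-1\geq 2$, it is supercompact in $M$. So for every $\alpha<\kappa$, $M$ has a supercompact cardinal between $j(\alpha)=\alpha$ and $j(\kappa)$, and by elementarity $V$ has one between $\alpha$ and $\kappa$.

\medskip
\noindent\emph{The poset.} Fix a supercompact $\mu<\kappa$. Let $s$ be given by Lemma \ref{lem:menas} for $C^{(n-1)}$, and let $h(\alpha)$ be the least supercompact cardinal above both $\alpha$ and $s(\alpha)$. Then $h:\kappa\to\kappa$. Let $\PP=\PP_\kappa$ be the revised countable support iteration whose step at $\alpha<\kappa$ is the following:
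\begin{itemize}
\item force with the lottery sum of all semiproper posets of the current model which have rank less than $h(\alpha)$
\item then use countable conditions to collapse $\alpha$, and the size of the forcing so far, to $\omega_1$
\end{itemize}
Each $\PP_\alpha$ with $\alpha<\kappa$ lies in $V_\kappa$. By Theorem \ref{thm:rcs}, $\PP$ is semiproper, has the $\kappa$-cc, and is the direct limit, so we regard it as a subset of $V_\kappa$. It forces $\kappa=\omega_2$.

Let $G\subseteq\PP$ be $V$-generic. In $V[G]$, fix $\phi,\gamma,\QQ,\dot a,b,X$ as in the hypothesis of Definition \ref{def:cfa}, for the class of semiproper posets. We may assume that $X$ is nonempty and fix a surjection $x:\omega_1\to X$. Let $z\in H_\gamma^V$ be a tuple consisting of $\PP$ and $\PP$-names for $\QQ$, $\dot a$, $b$, and $x$. From now on $H_\gamma$ means $H_\gamma^V$. Some $p\in G$ satisfies
\begin{equation}
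p\Vdash_\PP\text{``}\QQ\text{ is semiproper and }\Vdash_\QQ\phi(\dot a,\check b)\text{''}.\tag{$*$}
\end{equation}
Written with the names in $z$, this is a $\Sigma_n$ statement about $p$ and $z$ which is true in $V$.

\medskip
\noindent\emph{The embedding.} In $V$, choose $\theta_0<\lambda<\theta_1<\eta$ such that:
\begin{itemize}
\item $\theta_0,\theta_1\in C^{(n-1)}$
\item $H_\gamma\in V_{\theta_0}$, and $(*)$ holds in $V_{\theta_0}$
\item $\lambda$ is supercompact and $\eta$ is a limit ordinal
\end{itemize}
Let $j:V\to M$ be given by Lemma \ref{lem:menas} for $\eta$. Then $\theta_0,\theta_1\in(C^{(n-1)})^M$ and $V_\eta\subseteq M$. It follows that $(*)$ holds in $M$ and, as in the first paragraph, that $\lambda$ is supercompact in $M$. Set $\nu:=j(h)(\kappa)$. It is supercompact in $M$, and $\eta<\nu<j(\kappa)$.

Consider the structures
$$\cA=\big(H_\gamma;\ \in,\ z,\ \kappa,\ \langle y\rangle_{y\in V_\kappa}\big),\qquad
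\cB=\big(j(H_\gamma);\ \in,\ j(z),\ j(\kappa),\ \langle y\rangle_{y\in V_\kappa}\big),$$
in which everything after $\in$ is the value of a constant symbol. Both belong to $M$, $\cA\in V_\eta$, and $j\upharpoonright H_\gamma$ is an elementary embedding $\cA\to\cB$ in $V$. The model $M$ is closed under sequences of length less than $\mu$. By elementarity it has a proper class of supercompact cardinals, and hence of Woodin cardinals. Lemmas \ref{lem:add} and \ref{lem:small} therefore give a poset $\TT\in V_\nu^M$ which, over $M$, leaves $V_\eta$ unchanged and adds an elementary embedding $\cA\to\cB$.

\medskip
\noindent\emph{The step at $\kappa$.} The filter $G$ is $M$-generic, and $\QQ\in M[G]$. In $M[G]$, let
$$\mathbb{R}:=\QQ*\dot{\Coll}(\omega_1,{<}\lambda)*\check\TT.$$
This poset has rank less than $\nu$. We claim that it is semiproper in $M[G]$. Its first factor is semiproper by $(*)$, and the second is countably closed. Let $g*c$ be generic for these two factors and set $W:=M[G][g][c]$. It remains to see that $\TT$ is semiproper in $W$.

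The model $W$ is an extension of $M$ by a poset $\mathbb{B}\in V_\eta$. If $H\subseteq\TT$ is $W$-generic, then by the product lemma $W[H]$ is a $\mathbb{B}$-extension of $M[H]$ by the same filter $G*g*c$. Every subset of $\omega_1^W$ in $W[H]$ thus has a nice $\mathbb{B}$-name in $V_\eta^{M[H]}=V_\eta\subseteq M$, so it belongs to $W$. Hence $\TT$ adds no subsets of $\omega_1$ over $W$, and in particular it is stationary set preserving there. The cardinal $\lambda$ remains supercompact in $M[G][g]$, which is an extension of $M$ by forcing of size less than $\lambda$. By Theorem \ref{thm:dagger}(1), $\TT$ is semiproper in $W$. This proves the claim.

The first $\kappa$ steps of $j(\PP)$ form $\PP$, and by the claim $\mathbb{R}$ is one of the options in its lottery at step $\kappa$. Let $G^*\subseteq j(\PP)$ be a $V$-generic filter which extends $G$ and selects this option, and let $g*c*H\subseteq\mathbb{R}$ be the resulting filter. Since $j$ fixes every condition of $\PP$, it lifts to $j^*:V[G]\to M[G^*]$.

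By $(*)$, $\phi(\dot a^g,b)$ holds in $M[G][g]$. By the claim and Theorem \ref{thm:rcs} in $M$, the model $M[G^*]$ is a semiproper extension of $M[G][g]$. Since $\phi$ is provably persistent under semiproper forcing,
$$M[G^*]\models\phi(\dot a^g,b).$$

\medskip
\noindent\emph{Reflection.} Let $e:\cA\to\cB$ be an elementary embedding in $M[H]\subseteq M[G^*]$. It need not equal $j\upharpoonright H_\gamma$, but it agrees with $j$ on $V_\kappa$, on $\kappa$, and on each coordinate of $z$. In particular $e(\PP)=j(\PP)$ and $e"G=G\subseteq G^*$. So within $M[G^*]$ it lifts to an elementary embedding
$$\sigma:H_\gamma[G]\to j(H_\gamma)[G^*]=H_{j(\gamma)}^{M[G^*]}.$$
As $e$ and $j$ agree on the names in $z$, the maps $\sigma$ and $j^*$ agree on $\QQ$, $\dot a$, $b$, and $x$. The following now hold in $M[G^*]$:
\begin{itemize}
\item $H_\gamma[G]$ is transitive and has size less than $j(\kappa)=\omega_2$.
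\item $\rng(\sigma)$ contains $j^*(\QQ)$, $j^*(\dot a)$, and $j^*(b)$. Since $\sigma$ fixes all ordinals below $\kappa$, we also have $j^*(X)=\rng(\sigma(x))=\sigma"X\subseteq\rng(\sigma)$.
\item $\rng(\sigma)\cap j(\kappa)=\kappa$, because $\sigma(\kappa)=j(\kappa)$.
\item $g\subseteq\QQ=\sigma^{-1}(j^*(\QQ))$ is $H_\gamma[G]$-generic.
\item $\phi\big(\sigma^{-1}(j^*(\dot a))^g,\sigma^{-1}(j^*(b))\big)$ holds.
\end{itemize}
Thus $M[G^*]$ satisfies the conclusion of Definition \ref{def:cfa} for the $j^*$-images of $\gamma,\QQ,\dot a,b,X$. By the elementarity of $j^*$, $V[G]$ satisfies it for $\gamma,\QQ,\dot a,b,X$ themselves. The last sentence of the theorem follows from Corollary \ref{cor:sp}.
\end{proof}

We did not assume that $\kappa$ is supercompact. It is strongly compact, being a measurable limit of supercompact cardinals \cite{menas}. That much is necessary for an iteration of this shape, by a theorem of Viale and Wei\ss{} \cite{VW}.

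\section{Consistency Strength}

\begin{corollary}
\label{cor:con}
Consider the theory which extends $ZFC$ by asserting that there is a proper class of supercompact cardinals and, for each $n$, that some cardinal is strong for $C^{(n)}$. If this theory is consistent, so is $ZFC+\CMM$.
\end{corollary}
\begin{proof}
Any finitely many axioms of $\CMM$ follow from a single $\SCMM{n}$ with $n\geq 3$. Apply Theorem \ref{thm:main} and compactness.
\end{proof}

\begin{corollary}
\label{cor:ext}
If there is a Woodin limit of supercompact cardinals, and in particular if there is an extendible cardinal, then $ZFC+\CMM$ is consistent. Consequently, if an extendible cardinal is consistent with $ZFC$, then $ZFC+\CMM$ does not interpret $ZFC+\text{``there is an extendible cardinal''}$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:woodin}, the theory of Corollary \ref{cor:con} has a set model. The proof of Theorem \ref{thm:main} is uniform in $n$, so Corollary \ref{cor:con} is provable in $ZFC$, and the first statement follows. If there were an interpretation as in the second statement, then $ZFC$ with an extendible cardinal would prove its own consistency, contrary to G\"odel's second incompleteness theorem.
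\end{proof}

\chapter{Separations}

\section{The Bedrock Axiom}
\label{sec:bedrock}

A \emph{ground} is an inner model of which the universe is a set forcing extension, and the \emph{mantle} is the intersection of all grounds. The \emph{Bedrock Axiom} says that there is a minimal ground. By work of Usuba \cite{usubaDDG}, this is equivalent to the mantle being a ground, and the mantle is invariant under set forcing. Together with the intermediate model theorem, this shows that set forcing preserves the failure of the Bedrock Axiom.

An extendible cardinal implies the Bedrock Axiom (Usuba \cite{usubaext}), so it holds in Goodman's model of $\SCMM{n}$ for every $n\geq 3$. The hypothesis of Theorem \ref{thm:main} is weak enough to avoid it. The product of Cohen posets below is Reitz's method \cite{reitz} for removing the bedrock. We combine it with Laver's theorem \cite{laver} that a supercompact $\kappa$ can be made indestructible by ${<}\kappa$-directed closed forcing, using a poset of size $\kappa$. That poset can be taken to be ${<}\lambda$-directed closed for any given $\lambda<\kappa$.

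\begin{theorem}
\label{thm:bedrock}
If an extendible cardinal is consistent with $ZFC$, then so is $\CMM$ together with the failure of the Bedrock Axiom.
\end{theorem}
\begin{proof}
Let $\delta$ be extendible and fix a well-ordering of $V_\delta$. Let $\langle\kappa_i\mid i<\delta\rangle$ list in increasing order the supercompact cardinals of $V_\delta$ which are not limits of supercompact cardinals. They are supercompact in $V$, since $\delta\in C^{(2)}$. Set $\lambda_i:=\omega\cup\sup_{k<i}\kappa_k$, so that $\lambda_i<\kappa_i$.

Let $\mathbb{L}$ be the Easton support iteration of length $\delta$ whose $i$th step is a ${<}\lambda_i^+$-directed closed Laver preparation for $\kappa_i$, with all choices made by the well-ordering. This makes sense because the earlier steps have size less than $\kappa_i$. In the extension by $\mathbb{L}$, let $\mathbb{C}$ be the Easton support product of the posets $\mathit{Add}(\kappa_i^+,1)$ for $i<\delta$. As $\delta$ is Mahlo, $\mathbb{D}:=\mathbb{L}*\dot{\mathbb{C}}$ has the $\delta$-cc, preserves the inaccessibility of $\delta$, and may be regarded as a subset of $V_\delta$. Let $L*C\subseteq\mathbb{D}$ be generic.

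Each $\kappa_i$ is supercompact in $V[L][C]$. Indeed, after step $i$ of $\mathbb{L}$ it is indestructible. The rest of $\mathbb{L}$, followed by $\mathbb{C}\upharpoonright[i,\delta)$, is ${<}\kappa_i$-directed closed. The remaining factor $\mathbb{C}\upharpoonright i$ has size less than $\kappa_i$.

Next we show that $\delta$ is Woodin in $V[L][C]$. By extendibility there is an elementary $j:H_{\delta^+}\to H_{(\delta')^+}$ with critical point $\delta$ and $j(\delta)=\delta'$. The poset $j(\mathbb{D})=\mathbb{L}'*\dot{\mathbb{C}}'$ arises from the same construction carried out in $V_{\delta'}$. Here $\mathbb{L}'$ is $\mathbb{L}$ followed by ${<}\delta^+$-closed forcing, and $\mathbb{C}'$ is the product of $\mathbb{C}$ with a ${<}\delta^+$-closed poset. Extend $L*C$ to a generic $L'*C'\subseteq j(\mathbb{D})$. By closure and Easton's lemma, $V[L'][C']$ and $V[L][C]$ have the same subsets of $\delta$, hence the same $H_{\delta^+}$. Since $j$ fixes each condition of $\mathbb{D}$, it lifts to an elementary embedding
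$$H_{\delta^+}^{V[L'][C']}=H_{\delta^+}[L][C]\longrightarrow H_{(\delta')^+}[L'][C']=H_{(\delta')^+}^{V[L'][C']}.$$
So $\delta$ is $1$-extendible, and therefore Woodin, in $V[L'][C']$. Woodinness depends only on $V_{\delta+1}$, so $\delta$ is Woodin in $V[L][C]$.

By Proposition \ref{prop:woodin}, $U:=V_\delta[L][C]$ satisfies the hypothesis of Theorem \ref{thm:main} for every $n$. We check that it does not satisfy the Bedrock Axiom. For each $i<\delta$, the model $V_\delta[L][C\upharpoonright[i,\delta)]$ is a ground of $U$, and all of its sets of rank less than $\kappa_i$ belong to $V_\delta[L]$. Hence the mantle $\mathbb{M}$ of $U$ is contained in $V_\delta[L]$. Suppose $U=\mathbb{M}[k]$ for a generic set $k\in U$. Then $k\in V_\delta[L][C\upharpoonright i]$ for some $i<\delta$, so $U\subseteq V_\delta[L][C\upharpoonright i]$. This is impossible, because the $i$th Cohen set is generic over that model.

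Thus for each $n$, a set forcing extension of $U$ satisfies $\SCMM{n}$ and the failure of the Bedrock Axiom. Compactness completes the proof.
\end{proof}

\section{Proper Forcing and Martin's Maximum}
\label{sec:pfa}

Goodman showed that $\SCMM{3}$ and $\SCPFA{4}$ are incompatible when there is an extendible cardinal (\cite{goodman}, Theorem 6.2.7). His Question 5 asks whether they can hold together when the mantle is not a ground, a case which Theorem \ref{thm:bedrock} shows is not excluded by $\CMM$. His Question 6 asks whether $\SCPFA{2}$ is consistent with $MM$. Both answers are negative.

\begin{theorem}
\label{thm:FK}
(Friedman and Krueger \cite{FK}) Under $MM$ there is no stationary $S\subseteq[\omega_2]^\omega$ such that $|\{x\cap\beta\mid x\in S\}|\leq\omega_1$ for all $\beta<\omega_2$.
\end{theorem}

\begin{theorem}
$\SCPFA{2}$ implies that $MM$ fails.
\end{theorem}
\begin{proof}
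Let $\Theta$ be the following sentence: for every regular $\nu\geq\omega_2$ there is a stationary $S\subseteq[\nu]^\omega$ such that $|\{x\cap y\mid x\in S\}|<\nu$ for each countable $y\subseteq\nu$.

When $\nu>2^{\aleph_0}$ we can take $S=[\nu]^\omega$. So $\Theta$ is true if and only if it holds in $V_\alpha$ for some beth fixed point $\alpha$, which makes it $\Sigma_2$. For the same reason $\Theta$ follows from $CH$, and so it is forced by the proper poset $\Coll(\omega_1,2^{\aleph_0})$.

To see that $\Theta$ provably persists under proper forcing, assume $\Theta$ and let $V[G]$ be a proper extension. A regular $\nu\geq\omega_2$ of $V[G]$ is regular and at least $\omega_2$ in $V$, so it has a witness $S\in V$. By properness, $S$ remains stationary, and every countable $y\subseteq\nu$ in $V[G]$ is contained in some $y'$ which is countable in $V$. The set $\{x\cap y\mid x\in S\}$ is then a surjective image of $\{x\cap y'\mid x\in S\}$, which has size less than $\nu$.

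Hence $\SCPFA{2}$ implies $\Theta$. Let $S$ be a witness for $\nu=\omega_2$. Given $\beta<\omega_2$, write $\beta$ as the union of a nondecreasing sequence $\langle y_\xi\mid\xi<\omega_1\rangle$ of countable sets. For each $x\in S$ there is a $\xi$ with $x\cap\beta=x\cap y_\xi$. So there are at most $\omega_1$ sets of the form $x\cap\beta$, and $MM$ fails by Theorem \ref{thm:FK}.
\end{proof}

The proof of Theorem \ref{thm:main} leaves two natural problems. It places $\TT$ in the forcing class by showing that $\TT$ adds no subsets of $\omega_1$, and I have no corresponding argument for subcomplete forcing.

\begin{question}
Is the scheme of all $\Sigma_n$-correct subcomplete forcing axioms also consistent relative to a Woodin limit of supercompact cardinals?
\end{question}

The proof also uses strongness to produce the embedding which $\TT$ imitates, and it is unclear whether this is necessary.

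\begin{question}
Is $\CMM$ consistent relative to the scheme asserting that every definable club class of ordinals contains a supercompact cardinal?
\end{question}

\end{document}
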